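\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{innerresult}{Result}
\newenvironment{result}
 {\begin{mdframed}[backgroundcolor=black!8,hidealllines=true]\begin{innerresult}}
 {\end{innerresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\EDCS}{\mathrm{EDCS}}

\title{Spreading the Missing Edges:\\ A Short Analysis of the EDCS Matching Sparsifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof that an edge-degree constrained subgraph (EDCS) of any graph contains
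an almost $(3/2)$-approximate maximum matching. Each edge of an optimal matching that is missing
from the EDCS spreads one unit of weight over the EDCS edges next to it, according to an explicit
formula. No vertex ends up with much more than $3/2$ units, and the Tutte--Berge formula finishes
the proof.

The same weights give the three sparsification theorems of Assadi and Bernstein (SOSA 2019), each
with approximation ratio $3/2+\eps$ and a sparser subgraph than in their paper:
\begin{itemize}
\item a one-way communication protocol that sends $O(n/\eps)$ edges;
\item a subgraph of maximum degree $O(1/(\eps^2p))$ for stochastic matching;
\item a subgraph with $O((n+f)/\eps)$ edges that tolerates $f$ edge faults.
\end{itemize}
\end{abstract}

\section{Introduction}

A matching sparsifier is a sparse subgraph that retains a large matching of the original graph,
even after edges are added, sampled or deleted. Assadi and Bernstein~\cite{AB19} showed that a
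single construction, due to Bernstein and Stein~\cite{BS15,BS16}, withstands all three kinds of
change. Their three theorems rest on one \emph{key property}: the subgraph contains an almost
$(3/2)$-approximate matching \cite[Lemma~3.2]{AB19}.

Our main contribution is a simpler proof of this property in general graphs. We then use the
same argument to prove the three theorems themselves. No result of~\cite{AB19} or of later work
is assumed.

\paragraph{Definition of the EDCS.} The subgraph is specified by two conditions on degrees.

\begin{definition}[\cite{BS15}]\label{def:edcs}
Let $\beta\ge\beta^-\ge1$ be integers. A spanning subgraph $H$ of $G$ is an
$\EDCS(G,\beta,\beta^-)$ if
\begin{itemize}
\item[\textnormal{(P1)}] $\deg_H(u)+\deg_H(v)\le\beta$ whenever $uv\in H$, and
\item[\textnormal{(P2)}] $\deg_H(u)+\deg_H(v)\ge\beta^-$ whenever $uv\in G\setminus H$.
\end{itemize}
\end{definition}

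\subsection{Our Results and Techniques}

\paragraph{The Key Property.}
Bernstein and Stein proved the key property with $\beta=O(1/\eps)$ for bipartite
graphs~\cite{BS15} and with $\beta=O(1/\eps^3)$ for general graphs~\cite{BS16}. For bipartite
graphs there is also an exact analysis by a factor-revealing linear program~\cite{ABR24}. We know
of two later proofs for general graphs.

Assadi and Bernstein~\cite{AB19} first treat bipartite graphs, using Hall's theorem and a lemma
on the average degree of a neighborhood. They reduce general graphs to this case by a random
bipartition, the Chernoff bound and the Lov\'asz Local Lemma, and obtain
$\beta=O(\eps^{-2}\log(1/\eps))$. Behnezhad~\cite{Beh21} obtains $\beta=O(1/\eps)$ without
randomness. He classifies augmenting paths by how they cross the Gallai--Edmonds decomposition,
builds an auxiliary bipartite graph from them, and applies the average-degree lemma twice. We
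reach his bound, with smaller constants, by writing down one set of edge weights.

\begin{result}\label{res:key}
In every graph, an EDCS with $\beta\ge8/\eps$ and $\beta^-\ge(1-\eps/4)\beta$ contains a
$(3/2+\eps)$-approximate maximum matching.
\end{result}

These are the hypotheses that~\cite[Lemma~3.1]{AB19} uses for \emph{bipartite} graphs. Our proof
has no bipartite case, no probability, no average-degree lemma and no classification of paths.
Its only outside tool is the Tutte--Berge formula, whose short textbook proof is included in the
appendix.

\paragraph{One-Way Communication Complexity of Matching.}
The edges of a graph are split between Alice and Bob, and Bob must report a large matching after
one message from Alice. Goel, Kapralov and Khanna~\cite{GKK12} achieved ratio $3/2$ with linear
communication in bipartite graphs. For general graphs, \cite[Theorem~1]{AB19} achieves $3/2+\eps$
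by sending $O(n\eps^{-2}\log(1/\eps))$ edges. We recover the improved bound of~\cite{Beh21}.

\begin{result}\label{res:comm}
A message of $O(n/\eps)$ edges suffices for a $(3/2+\eps)$-approximation.
\end{result}

\paragraph{Stochastic Matching.}
In this problem of Blum et al.~\cite{Blum15}, each edge survives independently with probability
$p$. A low-degree subgraph, chosen in advance, should nearly preserve the expected size of a
maximum matching. By \cite[Theorem~2]{AB19}, an EDCS of degree
$O(\log(1/(\eps p))/(\eps^2p))$ achieves ratio $3/2+\eps$. Our proof needs only a variance
computation, and this removes the logarithm.

\begin{result}\label{res:stoch}
An EDCS of maximum degree $O(1/(\eps^2p))$ gives a $(3/2+\eps)$-approximation for stochastic
matching.
\end{result}

Other subgraphs are now known to achieve ratio $1+\eps$~\cite{BDH20}, even with degree
$\mathrm{poly}(1/\eps)/p$~\cite{Beh26}. Result~\ref{res:stoch} improves only the analysis of the
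EDCS.

\paragraph{Fault-Tolerant Matching.}
Here an adversary deletes up to $f$ edges after the subgraph is chosen. The subgraph
of~\cite[Theorem~3]{AB19} has $O(\eps^{-2}(n\log(1/\eps)+f))$ edges. We make the dependence on
$1/\eps$ linear.

\begin{result}\label{res:fault}
Every graph has a subgraph with $O((n+f)/\eps)$ edges that retains a $(3/2+\eps)$-approximate
matching after any $f$ edge deletions.
\end{result}

\subsection*{Overall Proof Strategy}

Give one unit of weight to each edge of a maximum matching $M$ of $G$. An edge that belongs to the
EDCS $H$ keeps its unit. A missing edge divides its unit between its two endpoints \emph{in
proportion to their squared degrees}, and each endpoint spreads its share evenly over its edges
in $H$. By (P2), a vertex of degree $x$ puts at most about $2x/\beta^2$ on each of its edges. By
(P1), a vertex of degree $d$ therefore receives at most about $2d(\beta-d)/\beta^2\le1/2$ from its
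neighbors. It also carries at most one unit of its own, which explains the ratio $3/2$. Odd sets
cost little, because every edge outside $M$ has weight $O(1/\beta)$.

Several parts of this plan have precedents. The proof in~\cite{BS16} already goes through a
fractional matching with restricted edge values, obtained by the probabilistic method. Sums of
squared degrees appear in the average-degree lemma of~\cite{AB19}. It is folklore that fractional
matchings with small values can be rounded with little loss (see, e.g.,~\cite{BFHR19,AzB23}), and
Lemma~\ref{lem:round} is a version of this fact. The closest construction we know is that of
Azarmehr and Behnezhad~\cite{AzB23}, whose fractional matching is also small outside a fixed
optimal matching. They obtain it by applying the key property repeatedly. The new step here is the
spreading rule, which produces such weights directly from (P1) and (P2).

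\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:key} proves the key property.
Sections~\ref{sec:comm}, \ref{sec:stoch} and~\ref{sec:fault} treat the three applications and can
be read in any order. The appendix proves the two standard facts that we use.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation.}
Graphs are finite and simple. Unless stated otherwise, they share a vertex set $V$ of size $n$,
and we identify them with their edge sets. We write $\mu(K)$ for the maximum size of a matching in
$K$. A \emph{weighting} of $K$ assigns a nonnegative real number to each edge of $K$. The
\emph{load} of a vertex is the total weight of its edges. Throughout, $0<\eps\le1$.

\paragraph{The Tutte--Berge Formula.} We use the formula in the following form.

\begin{proposition}[\cite{Tutte47,Berge58}]\label{prop:tb}
Every graph $K$ has a set $U$ of vertices such that
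$\mu(K)=|U|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the vertex sets of the connected
components of $K-U$.
\end{proposition}

\subsection*{Previously Known Properties of the EDCS}

By (P1), an EDCS has maximum degree at most $\beta$, and hence at most $n\beta/2$ edges. The
applications also need a way to compute one.

\begin{proposition}[\cite{BS15,BS16,ABBMS19}]\label{prop:exists}
For every graph $G$ and integer $\beta\ge2$, an $\EDCS(G,\beta,\beta-1)$ exists and can be computed
deterministically in polynomial time.
\end{proposition}

\section{A Short Proof of the Key Property of an EDCS}\label{sec:key}

\begin{theorem}[Formalizing Result~\ref{res:key}]\label{thm:key}
If $G$ is any graph and $H$ is an $\EDCS(G,\beta,\beta^-)$, then
\[
\mu(G)\le\Big(1+\frac{\beta(\beta+4)}{2(\beta^-)^2}\Big)\,\mu(H).
\]
In particular, $\mu(G)\le(3/2+\eps)\,\mu(H)$ whenever $0<\lambda\le\eps/4$, $\beta\ge2/\lambda$ and
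$\beta^-\ge(1-\lambda)\beta$.
\end{theorem}

Write $d(v):=\deg_H(v)$, and set
\[
\gamma:=2/(\beta^-)^2,\qquad L:=1+\gamma\beta^2/4,\qquad \delta:=\gamma\beta .
\]
When $\beta^-$ is close to $\beta$, we have $L\approx3/2$ and $\delta\approx2/\beta$.

\subsection*{Spreading the Missing Edges}

Theorem~\ref{thm:key} needs only the case $K=H$ of the next lemma. Section~\ref{sec:comm} uses a
larger $K$.

\begin{lemma}\label{lem:spread}
Let $K\supseteq H$ be a graph and $M$ a matching in $G\cup K$. Then $K$ has a weighting of total
weight $|M|$ in which every load is at most $L$ and every edge outside $M$ has weight at most
$\delta$.
\end{lemma}

\begin{proof}
Each edge $uv\in M\setminus K$ lies in $G\setminus H$, so (P2) gives
$d(u)^2+d(v)^2\ge\frac12(d(u)+d(v))^2\ge1/\gamma$. For each such edge let
\[
a(u):=\frac{d(u)}{d(u)^2+d(v)^2},\qquad a(v):=\frac{d(v)}{d(u)^2+d(v)^2},
\]
so that $a(u)d(u)+a(v)d(v)=1$. Let $a$ be zero at all other vertices. Then $a(v)\le\gamma d(v)$ for
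every vertex $v$.

Put weight $1$ on each edge of $M\cap K$, and add $a(u)+a(v)$ to each edge $uv\in H$. The total
weight is
\begin{equation}\label{eq:total}
|M\cap K|+\sum_{v}a(v)d(v)=|M|.
\end{equation}
For $uv\in H$, (P1) gives $a(v)\le\gamma d(v)\le\gamma(\beta-d(u))$. So the amount added to any edge
of $H$ at $u$ is at most
\begin{equation}\label{eq:edge}
c(u):=a(u)+\gamma(\beta-d(u))\le\gamma\beta=\delta .
\end{equation}
Let $m(u)=1$ if $M\cap K$ covers $u$, and $m(u)=0$ otherwise. We always have $a(u)d(u)\le1$, and
$a(u)=0$ when $m(u)=1$. Hence the load of $u$ is at most
\begin{equation}\label{eq:load}
m(u)+d(u)c(u)=\big(m(u)+a(u)d(u)\big)+\gamma\,d(u)(\beta-d(u))\le1+\gamma\beta^2/4=L,
\end{equation}
as required.
\end{proof}

\subsection*{From Weights to a Matching}

\begin{lemma}\label{lem:round}
Let $K$ be any graph and $L',\delta'\ge0$. Suppose that a weighting of $K$ has all loads at most
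$L'$, and that its edges of weight greater than $\delta'$ form a matching. Then its total weight is
at most $(L'+\delta')\,\mu(K)$.
\end{lemma}

\begin{proof}
Take $U$ from Proposition~\ref{prop:tb}. The edges meeting $U$ weigh at most $L'|U|$ in total. It
remains to show that the edges inside a component $C$ of $K-U$ weigh at most $(L'+\delta')k$, where
$k=\lfloor|C|/2\rfloor$.

Count only the edges inside $C$, so that their weight is half the sum of the loads in $C$. If
$|C|=2k$, this is at most $L'k$. If $|C|=2k+1$, then the edges heavier than $\delta'$, being a
matching, miss some vertex of $C$. That vertex has at most $2k$ edges and so has load at most
$2k\delta'$. The weight inside $C$ is then at most $\frac12(2kL'+2k\delta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply Lemma~\ref{lem:spread} with $K=H$ and $M$ a maximum matching of $G$. Lemma~\ref{lem:round}
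then gives $\mu(G)\le(L+\delta)\mu(H)$, which is the first assertion. Under the hypotheses of the
second, $\lambda\le1/4$ and
\[
L+\delta\le1+\frac{1+2\lambda}{2(1-\lambda)^2}\le1+\frac{1+2\lambda}{2(1-2\lambda)}
=\frac32+\frac{2\lambda}{1-2\lambda}\le\frac32+\eps.\qedhere
\]
\end{proof}

\paragraph{Parameters for the Applications.}
From now on $\beta^-=\beta-1$ and $\beta\ge6$. Then $\delta=2\beta/(\beta-1)^2$ and
$L=\frac32+\frac{2\beta-1}{2(\beta-1)^2}\le\frac32+\frac\delta2$, so
\begin{equation}\label{eq:param}
\delta\le3/\beta\qquad\text{and}\qquad L\le3/2+2/\beta .
\end{equation}

\section{One-Way Communication Complexity of Matching}\label{sec:comm}

Alice holds a graph $G_A$, Bob holds a graph $G_B$, and Bob must output a matching of
$G_A\cup G_B$.

\begin{theorem}[Formalizing Result~\ref{res:comm}]\label{thm:comm}
There is a deterministic polynomial-time protocol in which Alice sends $O(n/\eps)$ edges and Bob
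outputs a $(3/2+\eps)$-approximate maximum matching of $G_A\cup G_B$.
\end{theorem}

\begin{mdframed}
\textbf{Protocol.} Alice sends an $\EDCS(G_A,\beta,\beta-1)$, call it $H$, with
$\beta:=\lceil6/\eps\rceil$. Bob returns a maximum matching of $H\cup G_B$.
\end{mdframed}

\begin{proof}
The message has at most $n\beta/2$ edges. Apply Lemma~\ref{lem:spread} with $G=G_A$,
$K=H\cup G_B$ and $M$ a maximum matching of $G_A\cup G_B$. By Lemma~\ref{lem:round}
and~\eqref{eq:param}, $\mu(G_A\cup G_B)\le(3/2+5/\beta)\,\mu(H\cup G_B)$.
\end{proof}

\section{The Stochastic Matching Problem}\label{sec:stoch}

Let $G_p$ contain each edge of $G$ independently with probability $p\in(0,1]$. For $H\subseteq G$,
write $H_p:=H\cap G_p$.

\begin{theorem}[Formalizing Result~\ref{res:stoch}]\label{thm:stoch}
Given $G$, $\eps$ and $p$, one can compute in deterministic polynomial time a subgraph $H$ of
maximum degree $O(1/(\eps^2p))$ such that $\Ex[\mu(G_p)]\le(3/2+\eps)\,\Ex[\mu(H_p)]$.
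\end{theorem}

\begin{mdframed}
\textbf{Algorithm.} Let $\eta:=\eps/8$ and $\beta:=\lceil36/(\eta^2p)\rceil$. Return an
$\EDCS(G,\beta,\beta-1)$ as $H$.
\end{mdframed}

We spread weight as before, but only on surviving edges and scaled by $1/p$. This replaces the
degree $d(v)$ by $t(v):=\deg_{H_p}(v)/p$. To measure the error, let
\[
Z_v:=\frac{\delta^2(t(v)-d(v))^2}{4\eta}\qquad\text{and}\qquad Z:=\sum_vZ_v .
\]
By the AM--GM inequality, $\delta\,|t(v)-d(v)|\le\eta+Z_v$.

\begin{lemma}\label{lem:stoch}
For every outcome of $G_p$, we have $(1-2\eta)\,\mu(G_p)\le(3/2+2\eta)\,\mu(H_p)+2Z$.
\end{lemma}

\begin{claim}\label{clm:error}
$2\,\Ex[Z]\le\eta\,\Ex[\mu(H_p)]$.
\end{claim}

These two statements imply Theorem~\ref{thm:stoch}. Taking expectations gives the ratio
\[
\frac{3/2+3\eta}{1-2\eta}=\frac32+\frac{6\eta}{1-2\eta}\le\frac32+8\eta=\frac32+\eps .
\]

\begin{proof}[Proof of Lemma~\ref{lem:stoch}]
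Let $M$ be a maximum matching of $G_p$, and define $a$, $c$ and $m$ as in the proof of
Lemma~\ref{lem:spread} with $K=H$. Put weight $1$ on each edge of $M\cap H\subseteq H_p$, and add
$(a(u)+a(v))/p$ to each edge $uv\in H_p$. By~\eqref{eq:edge}, edges outside $M$ weigh at most
$\delta/p$.

Since $d(v)\le\beta$, we have $0\le a(v)\le c(v)\le\delta$. Moreover, $a$ is nonzero on at most
$2|M|$ vertices. By~\eqref{eq:total}, the total weight is
\[
|M|+\sum_va(v)\big(t(v)-d(v)\big)\ge(1-2\eta)|M|-Z .
\]
By~\eqref{eq:edge} and~\eqref{eq:load}, the load of $u$ is at most
\[
m(u)+t(u)c(u)\le L+\delta\,|t(u)-d(u)|\le L+\eta+Z_u .
\]
Visit the vertices in turn. Whenever a load exceeds $L+\eta$, lower the weights at that vertex
until its load equals $L+\eta$. This removes at most $Z$ weight in all. Lemma~\ref{lem:round} now
gives
\[
(1-2\eta)|M|-2Z\le(L+\eta+\delta/p)\,\mu(H_p),
\]
and $L+\delta/p\le3/2+5/(p\beta)\le3/2+\eta$ by~\eqref{eq:param}.
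\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:error}]
The variable $t(v)$ has mean $d(v)$ and variance at most $d(v)/p$. Since $\sum_vd(v)=2|H|$,
\[
2\,\Ex[Z]\le\frac{\delta^2|H|}{\eta p}\le\frac{9|H|}{\eta p\beta^2}\le\eta\cdot\frac{|H|}{4\beta}.
\]
It remains to show that $\Ex[\mu(H_p)]\ge|H|/(4\beta)$. Mark each edge of $H_p$ independently with
probability $1/(2p\beta)\le1$, so that the edges of $H$ are marked independently with probability
$1/(2\beta)$. The marked edges that meet no other marked edge form a matching in $H_p$. By (P1),
each edge of $H$ meets fewer than $\beta$ others, so it joins this matching with probability at
least $\frac1{2\beta}\cdot\frac12$.
\end{proof}

\section{A Fault-Tolerant Subgraph for Matching}\label{sec:fault}

\begin{theorem}[Formalizing Result~\ref{res:fault}]\label{thm:fault}
Given $G$, $\eps$ and an integer $f\ge0$, one can compute in deterministic polynomial time a
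subgraph $H$ with $O((n+f)/\eps)$ edges such that
$\mu(G\setminus F)\le(3/2+\eps)\,\mu(H\setminus F)$ for every set $F$ of at most $f$ edges.
\end{theorem}

As in~\cite{AB19}, we increase $\beta$ until the EDCS has enough edges.

\begin{mdframed}
\textbf{Algorithm.} Let $T:=f+6f/\eps$. For $\beta=\lceil10/\eps\rceil,\lceil10/\eps\rceil+1,\dots$,
compute an $\EDCS(G,\beta,\beta-1)$. Return as $H$ the first one that equals $G$ or has at least
$T$ edges.
\end{mdframed}

Once $\beta\ge2n$, (P2) forces the EDCS to equal $G$. So there are at most $2n$ rounds. Below,
$\beta$ denotes the value in the last round.

\begin{lemma}\label{lem:size}
$H$ has $O((n+f)/\eps)$ edges.
\end{lemma}

\begin{proof}
If the algorithm stops in the first round, then $|H|\le n\beta/2=O(n/\eps)$. Otherwise, let $H'$ be
the $\EDCS(G,\beta-1,\beta-2)$ from the previous round, so $|H'|<T$. At most $4|H'|/(\beta-2)$
vertices have degree at least $(\beta-2)/2$ in $H'$. By (P2), they cover every edge of
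$G\setminus H'$. Each of them has degree at most $\beta$ in $H$, and $\beta\ge10$, so
$|H|\le|H'|+4\beta|H'|/(\beta-2)\le6T$.
\end{proof}

\begin{lemma}\label{lem:fault}
If $|F|\le f$, then $\mu(G\setminus F)\le(3/2+\eps)\,\mu(H\setminus F)$.
\end{lemma}

\begin{proof}
This is trivial if $H=G$, so assume $|H|\ge T$. Apply Lemma~\ref{lem:spread} with $K=H$ and $M$ a
maximum matching of $G\setminus F$. As $F$ is disjoint from $M$, deleting $F$ removes at most
$\delta f$ weight. Lemma~\ref{lem:round}, applied to $H\setminus F$, and~\eqref{eq:param} give
\[
\mu(G\setminus F)\le(3/2+\eps/2)\,\mu(H\setminus F)+3f/\beta .
\]
The endpoints of a maximum matching of $H\setminus F$ cover all edges of $H\setminus F$, so (P1)
gives $|H\setminus F|\le\beta\,\mu(H\setminus F)$. Since $|H\setminus F|\ge T-f=6f/\eps$, it follows
that $3f/\beta\le(\eps/2)\,\mu(H\setminus F)$.
\end{proof}

Lemmas~\ref{lem:size} and~\ref{lem:fault} together prove Theorem~\ref{thm:fault}.

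\begin{thebibliography}{99}
\small

\bibitem{ABBMS19} S.~Assadi, M.~Bateni, A.~Bernstein, V.~Mirrokni and C.~Stein.
Coresets meet EDCS: algorithms for matching and vertex cover on massive graphs.
In \emph{SODA}, pages 1616--1635, 2019.

\bibitem{AB19} S.~Assadi and A.~Bernstein.
Towards a unified theory of sparsification for matching problems.
In \emph{SOSA}, pages 11:1--11:20, 2019. Statement numbers refer to arXiv:1811.02009.

\bibitem{AzB23} A.~Azarmehr and S.~Behnezhad.
Robust communication complexity of matching: EDCS achieves 5/6 approximation.
arXiv:2305.01070, 2023.

\bibitem{ABR24} A.~Azarmehr, S.~Behnezhad and M.~Roghani.
Bipartite matching in massive graphs: a tight analysis of EDCS.
arXiv:2406.07630, 2024.

\bibitem{Beh21} S.~Behnezhad.
Improved analysis of EDCS via Gallai-Edmonds decomposition.
arXiv:2110.05746, 2021.

\bibitem{Beh26} S.~Behnezhad.
Stochastic matching with polynomial degree.
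arXiv:2611.03367, 2026.

\bibitem{BDH20} S.~Behnezhad, M.~Derakhshan and M.~Hajiaghayi.
Stochastic matching with few queries: $(1-\eps)$ approximation.
In \emph{STOC}, 2020.

\bibitem{BFHR19} S.~Behnezhad, A.~Farhadi, M.~Hajiaghayi and N.~Reyhani.
Stochastic matching with few queries: new algorithms and tools.
In \emph{SODA}, 2019.

\bibitem{Berge58} C.~Berge.
Sur le couplage maximum d'un graphe.
\emph{C. R. Acad. Sci. Paris}, 247:258--259, 1958.

\bibitem{BS15} A.~Bernstein and C.~Stein.
Fully dynamic matching in bipartite graphs.
In \emph{ICALP}, pages 167--179, 2015.

\bibitem{BS16} A.~Bernstein and C.~Stein.
Faster fully dynamic matchings with small approximation ratios.
In \emph{SODA}, pages 692--711, 2016.

\bibitem{Blum15} A.~Blum, J.~P.~Dickerson, N.~Haghtalab, A.~D.~Procaccia, T.~Sandholm and A.~Sharma.
Ignorance is almost bliss: near-optimal stochastic matching with few queries.
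In \emph{EC}, 2015.

\bibitem{GKK12} A.~Goel, M.~Kapralov and S.~Khanna.
On the communication and streaming complexity of maximum bipartite matching.
In \emph{SODA}, pages 468--485, 2012.

\bibitem{Sch03} A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Tutte47} W.~T.~Tutte.
The factorization of linear graphs.
\emph{J. London Math. Soc.}, 22:107--111, 1947.

\end{thebibliography}

\appendix

\section{Missing Details and Proofs}

Both proofs below are standard. They are included to keep the paper self-contained.

\subsection{Proof of Proposition~\ref{prop:tb}}

We follow the textbook induction on the number of vertices; see~\cite[Chapter~24]{Sch03}. If some
vertex $v$ is covered by every maximum matching, then $\mu(K-v)=\mu(K)-1$, and we add $v$ to the set
obtained for $K-v$. So assume that every vertex is missed by some maximum matching. We show that no
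maximum matching misses two vertices of the same component, which means that $U=\emptyset$ works.

Suppose otherwise, and choose a maximum matching $M$ and two such vertices $u,v$ at the least
possible distance. They are not adjacent, so a shortest path between them has an inner vertex $z$.
By minimality, no maximum matching misses $z$ together with $u$ or $v$. In particular, $M$ covers
$z$. Let $N$ be a maximum matching that misses $z$. The component of $M\triangle N$ containing $z$
is a path $P$ that starts at $z$ with an edge of $M$. It ends with an edge of $N$, as otherwise it
would augment $N$. Thus $M\triangle P$ is a maximum matching that misses $z$. It covers just one
vertex that $M$ does not, so it also misses $u$ or $v$, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:exists}}

This is the local search of~\cite{BS16,ABBMS19}, also presented in~\cite{AB19}. If $\beta\ge2n$,
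take $H=G$. Otherwise, start with $H$ empty. As long as possible, delete an edge that violates (P1)
or insert an edge that violates (P2). With $d=\deg_H$, the potential
\[
\Phi:=\sum_vd(v)\big(\beta-\tfrac12-d(v)\big)
\]
starts at $0$ and never exceeds $n\beta^2/4$. Let $s=d(u)+d(v)$ just before the edge $uv$ is changed.
A deletion has $s\ge\beta+1$ and raises $\Phi$ by $(2s-2)-(2\beta-1)\ge1$. An insertion has
$s\le\beta-2$ and raises $\Phi$ by $(2\beta-1)-(2s+2)\ge1$. The search therefore reaches an EDCS
within $n\beta^2/4\le n^3$ steps. \qed

\end{document}
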